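\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\bL}{\mathbb L}
\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pf}{\noindent{\it Proof: }}

\begin{document}

\title{Picard modular forms of irregular weight and level three}
\author{Claude}
\date{Autonomous unpublished manuscript}

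\begin{abstract}
We study vector-valued cusp forms of weight $(j,2)$ on the principal congruence subgroup of level $3$ in the Picard modular group of $\mathbb Q(\sqrt{-3})$. These weights correspond to the holomorphic limits of discrete series of $U(2,1)$. We show that, for all $j\geq 0$, every Hecke eigenform of this weight and level is endoscopic. The proof combines an integral lifting of modular forms to \'etale cohomology with the fact that the relevant $3$-adic Galois representations are generated by two Sen operators.
\end{abstract}

\maketitle

\section{Introduction}

The Picard modular group $\Gamma$, which goes back to the work of Picard in the 1880s on the curves
\begin{equation}\label{curve}
y^3=x(x-1)(x-a_1)(x-a_2),
\end{equation}
is the unitary group of the form $z_1\bar z_2+z_2\bar z_1+z_3\bar z_3$ over the ring of integers of $E=\mathbb Q(\sqrt{-3})$. It acts on the complex ball $\mathbb B$ of dimension $2$, which carries two basic automorphic bundles $U$ and $L$, of rank $2$ and $1$. For a congruence subgroup $\Gamma'\subset\Gamma$, let $S_{j,k}(\Gamma')$ be the space of $\Gamma'$-invariant cuspidal sections of $\Sym^jU\otimes L^k$. By Rogawski \cite{R}, a Hecke eigenform has a base change to $GL_3(\mathbb A_E)$. Following \cite{BG}, we call the form \emph{genuine} if its base change is cuspidal. Otherwise it is a transfer from $U(1,1)\times U(1)$, and we call it \emph{endoscopic}.

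Our question is in which weights genuine forms exist. When $k\leq 1$, there are none, by the classification in \cite{R}. When $k\geq 3$, cusp forms occur in the cohomology of local systems and can be counted; for level $\sqrt{-3}$ see Bergstr\"om and van der Geer \cite{BG}. When $k=2$, the infinitesimal character is singular. A genuine eigensystem then contributes equally to $H^0$ and $H^1$ of the automorphic bundle, so the Riemann--Roch formula does not see it. This irregular weight is the one related to abelian threefolds with imaginary multiplication, and it has been studied recently in \cite{BK} and \cite{So}. At level $\sqrt{-3}$, Cl\'ery and van der Geer described modules of Picard modular forms for $j\leq 4$ \cite{CG1,CG2}. For Siegel cusp forms of degree $2$, level $2$ and weight $(j,2)$, they conjectured that all eigenforms are lifts \cite{CG3}. For Picard modular forms we know of no earlier result that decides the question for infinitely many $j$.

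In this paper we decide it for all $j$ and for the group $\Gamma[3]=\{\gamma\in\Gamma\mid \gamma\equiv 1 \bmod 3\}$. This group is contained in the groups of level $\sqrt{-3}$ considered in \cite{BG,CG1,CG2}.

\begin{theorem}\label{main}
For every $j\geq 0$, all Hecke eigenforms in $S_{j,2}(\Gamma[3])$ are endoscopic.
\end{theorem}

\begin{cor}\label{maincor}
Let $\pi$ be a cuspidal automorphic representation of $GU(2,1)$ with a nonzero vector of principal level $3$. If $\pi_\infty$ is a nondegenerate limit of discrete series with singular infinitesimal character, then the base change of $\pi$ is not cuspidal.
\end{cor}

\noindent\emph{Remark.} A bound on the level is necessary, since Hecke characters of $\mathbb Q(\mu_9)$ give, by automorphic induction, genuine forms of weight $(j,2)$ whose level is a power of $3$. Theorem \ref{main} reduces the computation of $\dim S_{j,2}(\Gamma[3])$ to Rogawski's multiplicity formula for endoscopic packets. We do not work out the local signs needed for a closed formula.

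\medskip

The proof is $3$-adic. The Galois group of the maximal pro-$3$ extension of $E$ unramified outside $3$ has two generators. We introduce a completion $\cA$ of its group algebra, and show that over $\mathbb C_3$ it is generated by the Sen operator and its conjugate (Theorem \ref{sen}). We then use Kummer theory for the family (\ref{curve}) to show that $\cA$ acts on \'etale cohomology, with bounds independent of the coefficients (Proposition \ref{kummer}).

A form $f$ of weight $(j,2)$ does not occur in this cohomology. We approximate it by forms $F_t$ of weight $(j,2+t)$, where $t\to 0$ in $\mathbb Z_3$. There are uniformly bounded maps $\iota_t$ from forms to cohomology, and $p_t$ in the opposite direction, whose composite is multiplication by
\begin{equation}\label{ct}
c_t=\frac{t(t+j+1)}{2}.
\end{equation}
The main point is that $\iota_t(F_t)/c_t$ remains bounded although $c_t\to 0$ (Proposition \ref{bounded}). For genuine $f$, this implies that its Galois representation extends to $\cA$ and that both Sen operators satisfy quadratic equations. Two such operators in dimension $3$ have a common eigenvector, which gives a contradiction.

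Several ingredients have earlier sources. Sen \cite{Se1} showed that his operator determines the Lie algebra of the image of inertia, and Theorem \ref{sen} is proved by the method of Tate and Sen \cite{T,Se2}. The map $p_t$ comes from Faltings \cite{F}, and the forms $F_t$ are built from Scholze's substitutes for the Hasse invariant \cite{Sc2,PS}. The relation between classical forms of irregular weight and semisimplicity of the Sen operator is due to Pan \cite{P} for modular curves, and was developed for $GSp_4$ in \cite{BCGP}.

The paper is organized as follows. In Section \ref{S2}, we collect the results that we quote. In Section \ref{S3}, we construct $\cA$ and its action on cohomology. In Section \ref{S4}, we lift modular forms to \'etale cohomology. In Section \ref{S5}, we prove Theorem \ref{main} and Corollary \ref{maincor}.

\section{Recollections}\label{S2}

Put $\varpi=\sqrt{-3}$, $\oo=\mathbb Z_3[\varpi]$ and $K=\oo[1/3]$. Let $C$ be the completion of $\bar K$, with ring of integers $\oo_C$. We fix an isomorphism $\mathbb C\cong\bar K$ over $E$. Conjugation by a fixed complex conjugation $c$ is denoted by a superscript $c$. The Sen operator of a continuous representation $\rho:G_E\to GL_n(\bar K)$ means that of $\rho|_{G_K}$ for the inclusion $\bar K\subset C$. It lies in $M_n(C)$, and it equals $1$ for the cyclotomic character $\chi$.

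For a lisse $\oo$-sheaf $\bL$ on a variety $Z$ over $E$, we write
\[
H^2(Z,\bL)_C:=H^2(Z_{\bar E},\bL)\otimes_\oo C .
\]
This space has the norm whose unit ball is the image of $H^2(Z_{\bar E},\bL)\otimes_\oo\oo_C$. Unless we say otherwise, $G_E$ acts on it $C$-linearly, through the first factor.

\subsection{The Hodge--Tate Filtration}
Let $X$ be the Shimura variety of $GU(2,1)$ of principal level $3$. It is a smooth surface over $E$ with $X(\mathbb C)=\Gamma[3]\backslash\mathbb B$. Let $\bar X$ be its smooth toroidal compactification. The Hodge bundle of the universal abelian threefold is $U\oplus L$, and the Kodaira--Spencer map identifies $U\otimes L$ with $\Omega^1_{\bar X}(\log)$, see \cite{BG}. The $3$-adic Tate module $\bV$ is a lisse $\oo$-sheaf of rank $3$, and $\bV/3$ is constant. An algebraic representation of $GL_3$ on a finite free $\oo$-module $W$ gives an associated sheaf $\bW$.

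Let $\hO^+\subset\hO$ be the completed structure sheaves on the pro-Kummer \'etale site of $\bar X_C$, and let $\nu$ be the projection to the Kummer \'etale site. We use the following facts.

\begin{enumerate}
\item[(H1)] The map $H^2(X_{\bar E},\bW)\otimes_\oo\oo_C\to H^2(\bar X_C,\bW\otimes_\oo\hO^+)$ has kernel and cokernel killed by $\varpi$. This follows from the primitive comparison theorem \cite[Theorem 6.2.1]{DLLZ}.
\item[(H2)] We have $R^i\nu_*\hO=\Omega^i(\log)(-i)$. If $B\subset X_C$ is a small affinoid with \'etale toric coordinates, the image of $H^2(B,\hO^+)$ in $\Omega^2(B)(-2)$ is bounded \cite[\S\S5--6]{Sc1}, \cite{RC}.
\item[(H3)] After conjugating the action of $\oo$ on $\bV$ if necessary, there is a Galois and Hecke equivariant exact sequence
\begin{equation}\label{HT}
0\to U^\vee\otimes\hO(1)\to \bV\otimes_\oo\hO\to L\otimes\hO\to 0 .
\end{equation}
Its connecting map $L\to U^\vee\otimes\Omega^1(\log)$ is the Kodaira--Spencer map up to sign \cite{F}, \cite[\S4]{RC}.
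\end{enumerate}

Let $V=\oo^3$, and let $\mathbb P$ be the projective plane of its quotients of rank one. It has the tautological sequence
\begin{equation}\label{taut}
0\to\cS\to V\otimes\cO\to\cO(1)\to 0
\end{equation}
and the canonical bundle $\omega=\det V\otimes\cO(-3)$. The image of $\bV\otimes\hO^+$ in $L\otimes\hO$ is an invertible $\hO^+$-module, because locally one of its three generators divides the other two. So we obtain an exact tensor functor $\cF\mapsto\cF^+$ from $GL_3$-equivariant vector bundles on $\mathbb P$ to locally free $\hO^+$-modules. It takes $W\otimes\cO$ to $\bW\otimes\hO^+$, and after inverting $3$ it takes (\ref{taut}) to (\ref{HT}).

We fix $j\geq 0$. For $t\geq 0$ define
\[
\cV_t:=\Sym^j\cS^\vee\otimes\cO(2+t),\qquad W_t:=H^0(\mathbb P,\cV_t\otimes\omega).
\]
We will see in Lemma \ref{beil} that $W_t$ is free. By (\ref{HT}),
\begin{equation}\label{twist}
\cV_t^+[1/3]=\Sym^jU\otimes L^{2+t}\otimes\hO(-j).
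\end{equation}
After choosing a basis of $\mathbb Z_3(1)$, the global sections of (\ref{twist}) are the modular forms of weight $(j,2+t)$ over $C$. We denote the subspace of cusp forms by $S_t$. The lattice $\cV_t^+$ defines a norm $|F(z)|$ on the values of forms at any point $z\in X(C)$.

\subsection{Automorphic and Galois Representations}
Let $\bT$ be the $\oo$-algebra of spherical Hecke operators at the primes greater than $3$. It acts on cohomology and on the spaces $S_t$ through the isomorphisms of $\bV$ induced by isogenies. These isomorphisms preserve the trivialization of $\bV/3$ and all the lattices $\cF^+$.

For a place $v\nmid 6$ of $E$, let $H_v$ be the Hecke polynomial of the Shimura datum. It is a monic cubic polynomial with coefficients in $\bT$, independent of the weight. Let $\lambda$ be an eigensystem of $\bT$ on $S_t$.

\begin{enumerate}
\item[(A1)] The polynomials $\lambda(H_v)$ have coefficients in one number field. They are the Satake polynomials of an isobaric automorphic representation $\Pi_\lambda$ of $GL_3(\mathbb A_E)$, which is the base change up to duality and a twist by an algebraic Hecke character \cite[Chapter 13]{R}. We have $\Pi_\lambda^c\cong\Pi_\lambda^\vee\otimes\eta$ for an algebraic Hecke character $\eta$. The exponents of $z$ in the archimedean parameter are $0,t,t+j+1$, up to a common shift and sign.
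\item[(A2)] If $t\geq 1$, there is a continuous semisimple representation $\rho_\lambda:G_E\to GL_3(\bar K)$ with Frobenius polynomials $\lambda(H_v)$. If it is irreducible, the $\lambda$-eigenspace in $H^2(X,\bW_t)_C$ is a direct sum of copies of $\rho_\lambda$. See \cite{LR}, in particular \cite{BR}.
\item[(A3)] If $t\geq 1$, the representation $H^2(X_{\bar E},\bW_t)[1/3]$ is Hodge--Tate, and the eigenvalues of its Sen operator are among
\begin{equation}\label{weights}
-j,\qquad t-j,\qquad t+1 .
\end{equation}
Each of them occurs once in an irreducible $\rho_\lambda$. This is the Hodge--Tate decomposition given by the dual BGG complex \cite[\S3]{BG}, \cite{LLZ}. The eigenvalue $-j$ belongs to the holomorphic forms, and the gaps $t$ and $j+1$ are the orders of the two differentials.
\end{enumerate}

\section{Small Representations}\label{S3}

In this section, we define a class of Galois representations that are close to the trivial one. We show that they are controlled by two Sen operators, and that the cohomology of the family (\ref{curve}) belongs to this class.

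\subsection{The Universal Sen Operator}
Let $G$ be the Galois group of the maximal pro-$3$ extension of $E$ unramified outside $3$. Class field theory gives an isomorphism $\psi:G^{\rm ab}\to 1+3\oo$ with $\psi^c=\bar\psi$. Since $3$ is a regular prime, $G$ is a free pro-$3$ group of rank $2$ \cite[Chapter X, \S7]{NSW}. As $c$ has order prime to $3$, we can choose free generators $g,h$ with
\[
g^c=g,\qquad h^c=h^{-1},\qquad \chi(g)=4,\qquad\chi(h)=1 .
\]
Let $\cA$ be the $3$-adic completion of the free associative algebra $\oo\langle x,y\rangle$, and put $\cA_C=\cA\widehat\otimes_\oo\oo_C$. We define a continuous homomorphism $u:G_E\to G\to\cA^\times$ by
\begin{equation}\label{univ}
u(g)=1+3x,\qquad u(h)=1+3\varpi y .
\end{equation}
The $C$-span of $u(G_E)$ is dense in $\cA_C[1/3]$. The automorphism $\sigma\mapsto\sigma^c$ of $G$ extends to an $\oo_C$-linear automorphism of $\cA_C$, with $x^c=x$ and $y^c=-y(1+3\varpi y)^{-1}$.

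\begin{defn}
A representation $\rho:G_E\to GL_n(C)$ is small if it is the composite of $u$ with a continuous homomorphism of $\oo_C$-algebras $\cA_C\to M_n(C)$. This homomorphism is then unique, and we also denote it by $\rho$.
\end{defn}

\begin{theorem}\label{sen}
There is an element $\Theta\in\cA_C$ such that $\rho(\Theta)$ is the Sen operator of $\rho$, for every small $\rho:G_E\to GL_n(\bar K)$. The elements $\Theta$ and $\Theta^c$ generate a dense $\oo_C$-subalgebra of $\cA_C$.
\end{theorem}

\pf Let $H\subset G_K$ be the kernel of $\chi$, choose $\gamma\in G_K$ with $\chi(\gamma)=4$, and put $\oo_\infty=\oo_C^H$. In this proof $G_K$ acts on $\cA_C$ through $\oo_C$. We regard $u|_{G_K}$ as a cocycle, and modify it in several steps by $u_\sigma\mapsto Q^{-1}u_\sigma\,\sigma(Q)$.

Let $\alpha,\beta:G\to\mathbb Z_3$ be the homomorphisms dual to $g,h$. Then
\[
u_\sigma\equiv 1+3\alpha(\sigma)x+3\varpi\beta(\sigma)y \pmod{\varpi^4}.
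\]
By Tate \cite[\S3]{T}, there is $b\in\varpi^{-1}\oo_C$ with $\beta(\sigma)=b-\sigma b$ for $\sigma\in H$. The modification by $Q=1+3\varpi by$ gives a cocycle with
\[
u_\sigma\equiv 1\ \ (\sigma\in H),\qquad u_\gamma\equiv 1+3(x+dy)\pmod{\varpi^4},
\]
where $d=\varpi(\beta(\gamma)+\gamma b-b)\in\oo_\infty$.

Suppose that $u\equiv 1 \bmod \varpi^r$ on $H$, with $r\geq 4$. Choose an open normal subgroup $H_1\subset H$ on which $u\equiv 1\bmod\varpi^{r+2}$. Again by \cite{T}, there is $\xi\in\varpi^{-1}\oo_C^{H_1}$ with $\sum_\tau\tau(\xi)=1$, where $\tau$ runs over representatives of $H/H_1$. Then $Q=\sum_\tau\tau(\xi)u_\tau$ is congruent to $1$ modulo $\varpi^{r-1}$, and the modified cocycle is congruent to $1$ modulo $\varpi^{r+1}$ on $H$. Passing to the limit, we may assume that $u$ is trivial on $H$. Now $u_\gamma\in\cA\widehat\otimes\oo_\infty$, and $u_\gamma\equiv 1+3(x+dy)\bmod\varpi^3$.

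We have $\oo_\infty=\oo\oplus N$, where $N$ is the closed span of the roots of unity of order $3^i$ with $i\geq 2$. The element $\gamma^{3^{i-2}}$ multiplies such a root by a primitive cube root of unity. Therefore
\begin{equation}\label{gamma}
(1-\gamma)(\cA\widehat\otimes N)\supset\varpi\,\cA\widehat\otimes N .
\end{equation}
Suppose that $u_\gamma=1+a+e$, with $a\in\varpi^2\cA$, $e\in\varpi^r\cA\widehat\otimes N$ and $r\geq 2$. By (\ref{gamma}), $e=(1-\gamma)z$ for some $z\in\varpi^{r-1}\cA\widehat\otimes N$. Then
\[
u_\gamma\,\gamma(1+z)-(1+z)(1+a)=(a+e)(z-e)-za\equiv 0\pmod{\varpi^{r+1}} .
\]
So the modification by $1+z$ increases $r$ and does not change $a$ modulo $\varpi^{r+1}$. In the limit we obtain $P\in 1+\varpi\cA_C$ and $S\in\cA$ such that the original cocycle satisfies
\[
u(\sigma)\,\sigma(P)=P\,S^{\alpha(\sigma)},\qquad S\equiv 1+3(x+d_0y)\pmod{\varpi^3},
\]
where $d_0$ is the component of $d$ in $\oo$. Put
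\[
\Theta:=P\,\frac{\log S}{\log 4}\,P^{-1}.
\]
This element has the first property, by the definition of the Sen operator \cite{Se2}. Moreover
\begin{equation}\label{lin}
\Theta\equiv x+d_0y,\qquad \Theta^c\equiv x-d_0y\pmod\varpi .
\end{equation}

It remains to see that $d_0$ is a unit. The character $\psi$ is small, since $\psi(h)\in 1+3\oo$ has norm one and hence lies in $1+3\varpi\oo$. On an open subgroup of inertia, $\psi$ is a Lubin--Tate character or its inverse. Thus $\psi(\Theta)=\pm1$ and $\psi(\Theta^c)=\bar\psi(\Theta)=0$. By (\ref{lin}), $d_0$ is a unit. Hence $\Theta$ and $\Theta^c$ generate $\cA_C/\varpi$, and the second property follows. \qed

\begin{cor}\label{quad}
Let $\rho:G_E\to GL_3(\bar K)$ be small. If the Sen operators of $\rho$ and $\rho^c$ both satisfy quadratic equations, then $\rho$ is reducible.
\end{cor}

\pf The two operators are $\rho(\Theta)$ and $\rho(\Theta^c)$. Each has an eigenspace of dimension at least $2$ in $C^3$, so they have a common eigenvector. By Theorem \ref{sen}, it spans a line stable under $G_E$. \qed

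\subsection{Cohomology of the Picard Family}
Let $M$ be the open subset of the $(a_1,a_2)$-plane where the five functions
\begin{equation}\label{units}
a_1,\qquad a_1-1,\qquad a_2,\qquad a_2-1,\qquad a_1-a_2
\end{equation}
are invertible. Let $Y\to M_E$ be the Galois covering of degree $3^5$ obtained by adjoining their cube roots. Let $J$ be the Jacobian of the family (\ref{curve}) over $M$.

The group $J[\varpi]$ is generated by the classes $(a,0)-\infty$ with $a\in\{0,1,a_1,a_2\}$, so it is constant. For an extension $k$ of the function field of $M_E$, descent gives an injection
\[
J(k)/\varpi J(k)\longrightarrow (k^\times/k^{\times 3})^4,
\]
induced by the four functions $x-a$, see \cite[\S3]{Sch}. It sends the above generators to products of powers of the functions (\ref{units}). Hence $J[3]$ is constant on $Y$. A choice of level structure gives the period map $q:Y\to X$, which is \'etale by the local Torelli theorem. The sheaves $q^*\bW$ descend to $M$, where they are associated with $T_3J$. We denote them again by $\bW$.

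\begin{prop}\label{kummer}
For every $t\geq 1$, the representation $H^2(Y,\bW_t)_C$ is small, and every element of $\cA_C$ acts on it with norm at most $3^5$.
\end{prop}

\pf The cohomology of $Y$ decomposes according to the characters of the covering group, and the integral structures of the two sides agree up to a factor $3^5$. So let $\bL$ be the tensor product of $\bW_t$ with one of the corresponding Kummer sheaves of rank one on $M$. Let $\Lambda$ be $H^2(M_{\bar E},\bL)$ modulo torsion. It suffices to prove that the action of $G_E$ on $\Lambda$ extends to $\cA$.

The action is unramified outside $3$. Indeed, $\bL$ is lisse over $\mathbb Z[\mu_3,1/3]$, and $M=M_{0,5}$ is the complement of a relative normal crossings divisor in a smooth proper scheme.

We first show that $G_E$ acts trivially on $\Lambda/3$. Let $e_1,e_1',e_2,e_2',e_3\in H^1(M_E,\mathbb F_3)$ be the Kummer classes of (\ref{units}), in this order. Since $-1$ is a cube, the Steinberg relation gives
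\[
e_1e_1'=e_2e_2'=0,\qquad e_1e_2=e_1e_3+e_3e_2,\qquad e_1'e_2'=e_1'e_3+e_3e_2' .
\]
Multiplying the last two relations by $e_3$ gives $e_1e_2e_3=e_1'e_2'e_3=0$. Multiplying them by $e_1'$ and $e_1$ respectively gives $e_1'e_2e_3=e_1e_2'e_3=0$. So every product of three of the five classes vanishes in $H^3(M_E,\mathbb F_3)$.

The sheaf $\bL/\varpi$ is constant. The class of the extension of $\mathbb F_3$-sheaves
\[
0\to\bL/\varpi\to\bL/3\to\bL/\varpi\to 0
\]
is a combination of the five Kummer classes with constant matrix coefficients, since it splits on $Y$. Therefore a product of two Kummer classes with a section of $\bL/\varpi$ lifts to $H^2(M_E,\bL/3)$. These products span $H^2(M_{\bar E},\bL/\varpi)$ by \cite{OS}. Since $M$ is an affine surface,
\[
H^2(M_{\bar E},\bL/\varpi^i)=H^2(M_{\bar E},\bL)/\varpi^i .
\]
By Nakayama's lemma, $H^2(M_E,\bL/3)\to H^2(M_{\bar E},\bL/3)$ is surjective. Hence $G_E$ acts trivially on $\Lambda/3$, and in particular it acts on $\Lambda$ through $G$.

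Next we use that the family (\ref{curve}) and the functions (\ref{units}) are defined over $\mathbb Q$, and that $W_t$ is defined over $\mathbb Z$. Thus $\pi_1(M_{\mathbb Q})$ acts semilinearly on the stalk of $\bL$, and $c$ acts semilinearly on $\Lambda$. The generators of $J[\varpi]$ are rational and the center of $GL_3$ acts on $W_t$ by a character, so $\pi_1(M_{\mathbb Q})$ acts on $\bL/\varpi$ by scalars. Also, $H^2(M_{\bar E},\mathbb F_3)$ is a sum of copies of $\mathbb F_3(-2)$. So $c$ acts on $\Lambda/\varpi$ by a scalar. Write $h=1+3z$ on $\Lambda$. The relation $chc^{-1}=h^{-1}$ gives $z\equiv -z\bmod\varpi$. Hence $h\equiv 1\bmod 3\varpi$, as required by (\ref{univ}). \qed

\section{Lifting of Modular Forms to \'Etale Cohomology}\label{S4}

In this section, we construct the maps $\iota_t$ and $p_t$ and compute their composite. We then study them as the weight tends to $(j,2)$.

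\subsection{Lifting in Regular Weight}
The diagonal of $\mathbb P\times\mathbb P$ has the Koszul resolution with terms $\cO(-i)\boxtimes\bigwedge^i\cS$. Let $\cF$ be a vector bundle such that $\cF(-1)$, $\cF(-2)$ and $\cF(-3)$ have no higher cohomology on either fibre of $\mathbb P$. As in Beilinson \cite{Be}, we tensor the resolution with $\cF(-1)\boxtimes\cO(1)$ and push it forward to the second factor. This gives an exact sequence of vector bundles, functorial in $\cF$,
\begin{equation}\label{res}
0\to H^0(\cF\otimes\omega)\otimes\cO\to H^0(\cF(-2))\otimes\cS(1)\to H^0(\cF(-1))\otimes\cO(1)\to\cF\to 0 .
\end{equation}
Let $e(\cF)\in\Ext^2(\cF,H^0(\cF\otimes\omega)\otimes\cO)$ be its class. The class $\epsilon:=e(\omega^{-1})$ generates $H^2(\mathbb P,\omega)$, because $\cS(-2)$ and $\cO(-2)$ have no cohomology.

\begin{lemma}\label{beil}
For $t\geq 0$, the sequence (\ref{res}) is exact for $\cF=\cV_t$, and $W_t$ is free of rank $(j+1)c_t$. In particular $W_0=0$. If ${\rm ev}:W_t\otimes\cO\to\cV_t\otimes\omega$ is the evaluation map, then
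\begin{equation}\label{trace}
{\rm ev}_*\,e(\cV_t)=c_t\,({\rm id}\otimes\epsilon)
\end{equation}
as extensions of equivariant vector bundles on $\mathbb P_K$.
\end{lemma}

\pf The exactness and the rank follow from the sequences
\[
0\to\Sym^{j-1}V^\vee\otimes\cO(i-1)\to\Sym^jV^\vee\otimes\cO(i)\to\Sym^j\cS^\vee\otimes\cO(i)\to 0
\]
for $i\geq -1$, on both fibres.

Now we work over $K$, where the equivariant Ext groups are the $GL_3$-invariants of the ordinary ones. An element $w\in W_t$ is a map $\omega^{-1}\to\cV_t$, and functoriality gives $w^*e(\cV_t)=w\otimes\epsilon$. So $e(\cV_t)\in W_t\otimes H^2(\cV_t^\vee)$ is the canonical element for Serre duality. Hence the trace of ${\rm ev}_*e(\cV_t)$ is $(j+1)c_t\,\epsilon$. On the other hand, $\Ext^2(\cV_t,\cV_t\otimes\omega)$ is dual to ${\rm End}(\cV_t)$. Its invariants form a line, since $\cV_t$ is an irreducible equivariant bundle. This line contains ${\rm id}\otimes\epsilon$, whose trace is $(j+1)\epsilon$. This proves (\ref{trace}). \qed

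\medskip

We apply the functor $\cF\mapsto\cF^+$ to (\ref{res}). The two connecting maps give
\[
\iota_t^+:H^0(\bar X_C,\cV_t^+)\longrightarrow H^2(\bar X_C,\bW_t\otimes\hO^+).
\]
By (H1), this induces a $\bT$-linear map $\iota_t:S_t\to H^2(X,\bW_t)_C$.

For the opposite direction, note that $\epsilon$ is a nonzero multiple of the square of the class of (\ref{taut}) in $H^1(\mathbb P_K,\Omega^1)$. By (H3), its image in $R^2\nu_*(\omega^+[1/3])$ is a nonzero multiple of the determinant of the Kodaira--Spencer map, so it is a generator. Thus cup product with $\epsilon$ is an isomorphism
\begin{equation}\label{cup}
\nu_*\big(\cV_t^+[1/3]\big)\cong R^2\nu_*\big((\cV_t\otimes\omega)^+[1/3]\big).
\end{equation}
Fix a point $z\in Y(\bar K)$, and write $F(z)$ for the value of a form $F$ at $q(z)$. Given a class in $H^2(Y,\bW_t)_C$, we restrict it to a neighborhood of $z$, apply ${\rm ev}$ and the inverse of (\ref{cup}), and take the value at $z$. This defines a linear map $p_t$ from $H^2(Y,\bW_t)_C$ to the fibre of (\ref{twist}) at $q(z)$.

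\begin{lemma}\label{proj}
Let $t\geq 1$.
\begin{enumerate}
\item We have $p_t(q^*\iota_tF)=c_tF(z)$ for all $F\in S_t$.
\item The image of $\iota_t$ lies in the eigenspace of the Sen operator for the eigenvalue $-j$. The map $p_tq^*$ vanishes on the other two eigenspaces.
\item The norm of $p_t$ is bounded independently of $t$.
\end{enumerate}
\end{lemma}

\pf (1) follows from (\ref{trace}).

(2) Both maps commute with the semilinear action of an open subgroup of $G_K$. By (\ref{twist}), the source of $\iota_t$ and the target of $p_t$ are sums of copies of $C(-j)$. Now use (A3) and Tate's theorem that $C(i)$ has no invariants for $i\neq 0$.

(3) Choose local frames of $U$ and $L$ whose values at $z$ are bases of the lattices $(\cS^\vee)^+$ and $\cO(1)^+$. They remain bases over a small affinoid neighborhood $B$ of $z$. For all $t$ at once, they identify $(\cV_t\otimes\omega)^+|_B$ with a sum of $j+1$ copies of $\hO^+$. The map ${\rm ev}$ is defined over $\oo$. Hence each coordinate of $p_t$, applied to an integral class, lies in the image of $H^2(B,\hO^+)$ under a linear form independent of $t$. This image is bounded by (H2). \qed

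\subsection{Lifting near the Irregular Weight}
Let $s$ be a global section of the constant sheaf $\bV/3$. We use the same letter for its image in $\cO(1)^+/3$. The next lemma is a variant of the construction in \cite{Sc2} and \cite{PS}, adapted to our lattice.

\begin{lemma}\label{hasse}
There are $m\geq 1$ and $A\in H^0(\bar X_C,\cO(m)^+)$ such that $A\equiv s^m\bmod 3$.
\end{lemma}

\pf By \cite[\S1]{PS}, the Hodge--Tate map modulo $3^i$ is defined on an integral toroidal model of the Siegel variety of level $3^i$. Take $i$ large and pull this map back to a model of the covering $\bar X'\to\bar X_K$ of level $3^i$. As in \cite{PS}, we blow up until the image of its component in $L$ is invertible. This gives a projective flat $\oo$-model $\mathfrak X$ of $\bar X'$ and a line bundle $\mathfrak L$ on $\mathfrak X$ which extends $L$ and induces the lattice $\cO(1)^+$. The sections of $\bV/3$ give generating sections of $\mathfrak L/3$.

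Thus $\mathfrak L$ is semiample on the special fibre. It is semiample on the generic fibre by the theorem of Baily and Borel. By Witaszek \cite{W}, a line bundle on a projective $\oo$-scheme which is semiample on both fibres is semiample. So some power $\mathfrak L^d$ is the pullback of an ample bundle under a morphism $\phi:\mathfrak X\to\mathfrak X''$ with $\phi_*\cO=\cO$.

The fibres of $\phi$ are geometrically connected. Modulo $3$, the finite part of its Stein factorization is therefore a universal homeomorphism, and some power of $s^d$ descends to $\mathfrak X''/3$. By Serre's vanishing theorem, a further power lifts to $\mathfrak X''$. We take $A$ to be the norm of this lift from $\bar X'$ to $\bar X_K$. It has the required congruence, because the covering group fixes $s$. \qed

\medskip

Now let $0\neq f\in S_0$, scaled so that it is a section of $\cV_0^+$. Choose $z\in Y(\bar K)$ with $f(z)\neq 0$. Choose $s$ which generates $\cO(1)^+/3$ at $z$, and let $A$ be as in Lemma \ref{hasse}. From now on
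\[
n=3^r,\qquad t=mn,\qquad F_t:=fA^n\in S_t,
\]
and all limits are taken as $r\to\infty$. The power $s^t$ is a well-defined section of $\Sym^t\bV/n$, and
\begin{equation}\label{cong}
F_t\equiv fs^t \pmod n,\qquad |F_t(z)|=|f(z)| .
\end{equation}

\begin{prop}\label{bounded}
The classes $\xi_t:=c_t^{-1}\iota_t(F_t)\in H^2(X,\bW_t)_C$ have bounded norm.
\end{prop}

\pf The sequence (\ref{res}) consists of vector bundles, so its image under $\cF\mapsto\cF^+$ remains exact modulo $n$. We apply functoriality to the multiplication map $\Sym^tV\otimes\cV_0\to\cV_t$. Together with the section $s^t$, this gives a commutative diagram of connecting maps
\[
\begin{array}{ccc}
H^0(\bar X_C,\cV_0^+/n)&\longrightarrow&H^2(\bar X_C,\bW_0\otimes\hO^+/n)\\[2pt]
{\scriptstyle s^t}\big\downarrow&&\big\downarrow{\scriptstyle s^t}\\[2pt]
H^0(\bar X_C,\cV_t^+/n)&\longrightarrow&H^2(\bar X_C,\bW_t\otimes\hO^+/n).
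\end{array}
\]
Here $\bW_0=0$ by Lemma \ref{beil}. By (\ref{cong}), the class $\iota_t^+(F_t)$ vanishes modulo $n$, so it is divisible by $n$. By (H1), $\iota_t(F_t)$ has norm at most $|n/\varpi|$. Finally, $|c_t|=|n|\,|m(j+1)|$ for all large $r$. \qed

\section{Galois Representations in Irregular Weight}\label{S5}

In this section, we assume that $f$ is a Hecke eigenform, with eigensystem $\lambda_f$, and we put $\Pi=\Pi_{\lambda_f}$.

\subsection{Construction and Irreducibility}
The existence of a Galois representation attached to $f$ is known \cite{PS}. We repeat the construction, which follows Taylor \cite{Ta}, because we need the congruences that it provides.

The Hecke correspondences preserve $s$. So (\ref{cong}) implies
\begin{equation}\label{hecke}
|(TF_t)(z)-\lambda_f(T)F_t(z)|\leq |n|\qquad\text{for all } T\in\bT .
\end{equation}
Let $\bT_t$ be the image of $\bT$ in ${\rm End}(S_t)$. It is reduced and finite over $\oo$. By (A2) and the Chebotarev density theorem, the traces of the $\rho_\lambda$ form a continuous pseudocharacter $T_t:G_E\to\bT_t$. By (\ref{hecke}), the reduction of $\lambda_f$ modulo the elements of absolute value at most $|n|/|f(z)|$ factors through $\bT_t$. The resulting pseudocharacters are compatible, since they agree on Frobenius elements. By \cite{Ta}, their limit is the trace of a continuous semisimple representation
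\[
\rho:G_E\longrightarrow GL_3(\bar K)
\]
with Frobenius polynomials $\lambda_f(H_v)$. Moreover, let $Q$ be a fixed polynomial over $C$ in finitely many values of a pseudocharacter. Then (\ref{hecke}) gives
\begin{equation}\label{limit}
|(Q(T_t)F_t)(z)-Q(\tr\rho)F_t(z)|\longrightarrow 0 .
\end{equation}

The next argument is that of \cite{BR} and \cite{BH}.

\begin{lemma}\label{irr}
If $f$ is genuine, then $\rho$ is irreducible.
\end{lemma}

\pf Otherwise $\rho$ has a character $\mu$ as a direct summand. By \cite[Theorem 1.1]{BH}, an abelian direct summand of a semisimple representation whose Frobenius polynomials lie over one number field is locally algebraic. So $\mu$ and $\det\rho$ come from algebraic Hecke characters.

Put $\rho'=\rho\otimes\mu^{-1}$, $\Pi'=\Pi\otimes\mu^{-1}$ and $\delta=\det\rho'$. Since $\rho'$ is the sum of $1$ and a representation of dimension $2$, we have $(\rho'^\vee\otimes\delta)\oplus 1\cong\rho'\oplus\delta$. Hence
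\[
(\Pi'^\vee\otimes\delta)\boxplus 1\quad\text{and}\quad\Pi'\boxplus\delta
\]
have the same Satake parameters at almost all places. By \cite[Theorem 4.4]{JS}, they have the same cuspidal constituents. As $\Pi'$ is cuspidal, we get $\delta=1$ and $\Pi'\cong\Pi'^\vee$. The three exponents of $z$ in the archimedean parameter of $\Pi'$ are then $w,0,-w$ for some $w$. But by (A1), exactly two of them are equal. \qed

\subsection{The Sen Operator of $\rho$}

\begin{prop}\label{key}
If $\rho$ is irreducible, then it is small, and
\[
(\rho(\Theta)+j)(\rho(\Theta)-1)=0 .
\]
\end{prop}

\pf Choose $\sigma_1,\dots,\sigma_9\in G_E$ whose images under $\rho$ form a basis of $M_3(\bar K)$. Let $D\in\bT_t$ be the determinant of the matrix $(T_t(\sigma_a\sigma_b))$, and let $D_{ab}\in\bT_t$ be its cofactors. Let $D_\rho\neq 0$ be the determinant of $(\tr\rho(\sigma_a\sigma_b))$. If $\lambda$ is an eigensystem on $S_t$ with $\lambda(D)\neq 0$, then $\rho_\lambda$ is irreducible. Using dual bases for the trace form, we also have
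\begin{equation}\label{dual}
\sum_{a,b}\lambda(D_{ab})\,\rho_\lambda(\sigma_a)\,Z\,\rho_\lambda(\sigma_b)=\lambda(D)\tr(Z)\cdot 1
\qquad\text{for all } Z\in M_3(C).
\end{equation}

Decompose $F_t=\sum_\lambda F_\lambda$ into eigenforms, and put $\xi_\lambda=c_t^{-1}\iota_t(F_\lambda)$. Let $\Sigma_t$ be the set of $\lambda$ with $\lambda(D)\neq 0$ and $q^*\xi_\lambda\neq 0$. By Lemma \ref{proj}(1), $\lambda(D)F_\lambda(z)=0$ for $\lambda\notin\Sigma_t$. For $\lambda\in\Sigma_t$, the class $q^*\xi_\lambda$ generates a sum of copies of $\rho_\lambda$ by (A2). So $\rho_\lambda$ is small by Proposition \ref{kummer}. We may therefore define, for $w\in\cA_C[1/3]$,
\[
\tau_t(w):=\sum_{\lambda\in\Sigma_t}\lambda(D)^2\,\tr\rho_\lambda(w)\,F_\lambda(z).
\]
By (\ref{dual}) and Lemma \ref{proj}(1),
\[
\tau_t(w)=\sum_{a,b}p_t\big(\sigma_a\,w\,\sigma_b\;q^*(D_{ab}D\,\xi_t)\big).
\]
The operators $D_{ab}D$ come from $\bT$, so they do not increase the norm on $H^2(X,\bW_t)_C$. By Proposition \ref{bounded}, Proposition \ref{kummer} and Lemma \ref{proj}(3), there is a constant $\kappa$ independent of $t$ such that
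\begin{equation}\label{unif}
|\tau_t(w)|\leq\kappa\,\|w\|,
\end{equation}
where $\|\cdot\|$ is the norm with unit ball $\cA_C$.

For $w$ in the group algebra $C[G_E]$, we have $\tau_t(u(w))=(D^2T_t(w)F_t)(z)$. So (\ref{limit}) gives
\begin{equation}\label{conv}
|\tau_t(u(w))-D_\rho^2\,\tr\rho(w)\,F_t(z)|\longrightarrow 0 .
\end{equation}
Combining (\ref{cong}), (\ref{unif}) and (\ref{conv}), we obtain
\[
|D_\rho|^2\,|f(z)|\,|\tr\rho(w)|\leq\kappa\,\|u(w)\| .
\]
Apply this to the products $w\sigma_a$. Since the $\rho(\sigma_a)$ form a basis, the entries of $\rho(w)$ are bounded by a constant multiple of $\|u(w)\|$. Hence $\rho$ extends continuously to $\cA_C$, that is, $\rho$ is small. By density and (\ref{unif}), it follows that
\begin{equation}\label{conv2}
|\tau_t(w)-D_\rho^2\,\tr\rho(w)\,F_t(z)|\longrightarrow 0\qquad\text{for all } w\in\cA_C .
\end{equation}

Now put
\[
R_t:=(\Theta+j-t)(\Theta-1-t)\in\cA_C .
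\]
For $\lambda\in\Sigma_t$, let $P_\lambda$ be the spectral projector of $\rho_\lambda(\Theta)$ for the eigenvalue $-j$. By (A3), it has rank one, and
\[
\rho_\lambda(R_t)=t(t+j+1)P_\lambda=2c_tP_\lambda .
\]
Let $\sigma\in G_E$. Since $P_\lambda$ has rank one, $P_\lambda\rho_\lambda(\sigma)P_\lambda=\tr(P_\lambda\rho_\lambda(\sigma))P_\lambda$. Lemma \ref{proj}(1) and (2) then give
\[
p_t(\sigma\,q^*\xi_\lambda)=\tr(P_\lambda\rho_\lambda(\sigma))\,F_\lambda(z).
\]
Summing over $\lambda$, we find
\[
\tau_t(R_t\,u(\sigma))=2c_t\;p_t\big(\sigma\,q^*(D^2\xi_t)\big).
\]
The right side tends to zero, because $c_t\to 0$ while $\xi_t$ and $p_t$ are bounded. We also have $R_t\to R_0$ in $\cA_C$. By (\ref{unif}) and (\ref{conv2}), we conclude that $\tr(\rho(R_0)\rho(\sigma))=0$. This holds for all $\sigma$, and $\rho$ is irreducible. Therefore $\rho(R_0)=0$. \qed

\medskip

\noindent{\it Proof of Theorem \ref{main}: }
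Suppose that $f\in S_{j,2}(\Gamma[3])$ is a genuine eigenform. By Lemma \ref{irr}, $\rho$ is irreducible. By Proposition \ref{key}, it is small and its Sen operator satisfies a quadratic equation. By (A1) and the Chebotarev density theorem, $\rho^c$ is a twist of $\rho^\vee$ by a character. So the Sen operator of $\rho^c$ also satisfies a quadratic equation. By Corollary \ref{quad}, $\rho$ is reducible, which is a contradiction. \qed

\medskip

\noindent{\it Proof of Corollary \ref{maincor}: }
Suppose that the base change of $\pi$ is cuspidal. Then the global packet of $\pi$ is stable, and all of its members are cuspidal \cite[Chapter 13]{R}. The packet of $\pi_\infty$ contains a holomorphic or an antiholomorphic limit of discrete series \cite[Chapter 12]{R}. Replace $\pi_\infty$ by this member, and in the second case take the complex conjugate of $\pi$. After twisting by a character of level $3$, a vector in the lowest $K$-type gives a genuine eigenform in $S_{j,2}(\Gamma[3])$ for some $j\geq 0$. This contradicts Theorem \ref{main}. \qed

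\end{document}
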